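\documentclass[a4paper,10pt]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\newcommand{\F}{\mathbb{F}}

\title{Maximum matching in general graphs using $O(n)$ bits, and its verification in sublinear space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document} \maketitle

\begin{abstract}
Over the last decade, many classical problems on a read-only graph with $n$ vertices and $m$ edges have been solved in polynomial time with $O(n)$ bits of workspace. Maximum matching has not been among them. The best bound we know of for a polynomial time algorithm in general graphs is the $O(n\lg n)$ bits\footnote{Throughout, $\lg$ is the binary logarithm.} of Gabow's implementation (JACM 1976) of Edmonds' algorithm, which is also the space needed just to write down an arbitrary matching.

Our main result is a deterministic polynomial time algorithm that outputs a maximum matching of an arbitrary graph using $O(n)$ bits. Like the DFS of Banerjee et al., it gives every vertex a pointer into its own list, of width logarithmic in the length of that list. We replace the adjacency lists by implicit lists of binary vectors and shorten these to constant length. This turns any matching into an $O(n)$-bit code for a matching on the same vertices. We also show that two bit vectors can replace the blossom structure of Edmonds' search. As applications, we obtain the same bounds for vertex-weighted matching, the Gallai--Edmonds decomposition and vertex-disjoint paths.

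Our second result is a randomized polynomial time algorithm that tests whether a given matching of an arbitrary graph is maximum using $n/2^{\Omega(\sqrt{\lg n})}$ bits. This extends to augmenting paths in non-bipartite graphs the bound of Barnes et al.\ (SICOMP 1998) for directed reachability, which is a special case.
\end{abstract}

\section{Introduction}

A textbook graph algorithm keeps a few machine words for every vertex. When the graph is very large or writable memory is scarce, one would like to keep only a few \emph{bits} per vertex. Starting with Asano et al.~\cite{Asano} and Elmasry et al.~\cite{EHK}, this has been achieved for graph traversal, minimum spanning trees and several connectivity problems~\cite{BCRS,Hagerup}.

Much less is known for maximum matching. Agarwala and Mertz~\cite{AM} describe its complexity under simultaneous time and space bounds as a longstanding open question. To the best of our knowledge, it has been open whether $O(n)$ bits, or even $o(n\lg n)$ bits, suffice in polynomial time for general graphs. There are two obstacles. An augmenting path algorithm has to remember its current matching, and a dense graph can have $2^{\Theta(n\lg n)}$ matchings. Moreover, in a non-bipartite graph the search for one augmenting path maintains a tree of shrunken odd cycles (blossoms), which is just as large. In this paper we remove both obstacles.

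\subsection{Model of Computation}
We work in the register input model~\cite{Frederickson}. The input is a simple undirected graph $G=(V,E)$ with $V=\{1,\dots,n\}$, held in read-only memory, and the output goes to a write-only stream. The workspace is a word RAM with words of $\Theta(\lg n)$ bits, and only its size, in bits, is charged. We use the input only to test adjacency, so adjacency lists, arrays and matrices are all acceptable. A randomized algorithm pays for every random bit that it wishes to read again.

We call a procedure \emph{lean} if it is deterministic, runs in $n^{O(1)}$ time and uses $O(n)$ bits. If a lean procedure reads its input by calling another lean procedure, then the running times multiply and the workspaces add, so the combination is lean. We nest such calls only to constant depth.

\subsection{Our Results and organization of the paper}
Banerjee et al.~\cite{BCRS} store a DFS tree by keeping, at each vertex of degree $d$, a pointer of $\lceil\lg d\rceil$ bits into its adjacency array. By concavity of the logarithm, these add up to $O(n\lg(2+m/n))$ bits. The same pointers can store a matching, but they save nothing in a dense graph. Our approach is to make the lists short.

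\begin{itemize}
\item In Section~\ref{sec:code} we let a vertex point to a \emph{sum} of its neighbors over $\F_2$, and ask only that the chosen sums be linearly independent. The lists of a batch of $2^h$ vertices can then be shortened together at a cost of $O(h+1)$ bits. Summed over all batch sizes this is $O(n)$ bits, and the final lists have five entries. We obtain an $O(n)$-bit code for matchings with lean encoding and decoding (Theorem~\ref{thm:code}).
\item In Section~\ref{sec:matching} we give a search for augmenting paths in general graphs that stores neither a tree nor blossoms. Together with the code, it yields a lean algorithm for maximum matching (Theorem~\ref{thm:main}). Applications follow in Section~\ref{sec:apps}.
\item In Section~\ref{sec:test} we show that if a matching is supplied with the input, then a randomized algorithm can test whether it is maximum in polynomial time using $O(n\lg^2 n/2^{\sqrt{\lg n}})$ bits (Theorem~\ref{thm:test}).
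\end{itemize}
The polynomials in our running times have large degree, and we make no attempt to optimize them.

\subsection{Related Work}
Edmonds~\cite{Edmonds65} gave the first polynomial time algorithm for maximum matching, and Gabow~\cite{Gabow} implemented it with $O(n)$ words besides the input. Recent work~\cite{LLZ,OpenAI} greatly improves the running time, but keeps the matching explicitly. Parallel algorithms give polylogarithmic space, through the quasi-NC bound for general graphs~\cite{ST} and the NC bound for bipartite graphs~\cite{CGGRT}. Their small space simulations take quasi-polynomial time. Table~\ref{tab} compares the known bounds with ours.

\begin{table}[ht]
\centering
\caption{Finding a maximum matching in a general graph.}\label{tab}
\begin{tabular}{|l|c|c|}
\hline
Algorithm & Time & Space (in bits)\\ \hline
Blossom algorithm~\cite{Edmonds65,Gabow} & polynomial & $O(n\lg n)$\\
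Simulation of~\cite{ST} & quasi-polynomial & $\lg^{O(1)}n$\\
Catalytic algorithm~\cite{CDKMS} & polynomial & $O(\lg n)$ and $n^{O(1)}$ catalytic\\
Theorem~\ref{thm:main} & polynomial & $O(n)$\\ \hline
\end{tabular}
\end{table}

The closest work on $O(n)$-bit algorithms is that of Kammer et al.~\cite{KMS}, who find $k$ vertex-disjoint paths using $O(n+k^2\lg k\lg n)$ bits. We share their idea of storing only enough to recompute an equivalent solution. For directed reachability, Barnes et al.~\cite{BBRS} use polynomial time and $n/2^{\Theta(\sqrt{\lg n})}$ bits, and this was recently extended to weighted distances~\cite{CDS}. Their algorithm tests whether a \emph{bipartite} matching is maximum. It does not apply to general graphs, where an alternating walk need not contain an alternating path with the same ends.

We borrow several tools. The connection between matchings and determinants is due to Tutte~\cite{Tutte} and Edmonds~\cite{Edmonds67}. We shorten lists with the rank extractor of Gabizon and Raz~\cite{GR}, written over $\F_2$ in the manner of~\cite{FG}. Both of our searches descend from Edmonds' algorithm, and measuring progress by a growing vertex set is also the plan of Geelen's algorithm~\cite{Geelen}. Section~\ref{sec:test} uses the sampling idea of Ullman and Yannakakis~\cite{UY}, the recursion of~\cite{BBRS}, and a variant of the substitution of Shpilka and Volkovich~\cite{SV}.

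\subsection{Related Models}
In the \emph{catalytic} model, an algorithm may also use a large memory whose initial contents it must restore. With such a memory of polynomial size, logarithmic workspace and polynomial time suffice for bipartite~\cite{AM} and general~\cite{CDKMS} matching. We have no such memory. In the \emph{semi-streaming} model one allows $n\lg^{O(1)}n$ bits and minimizes the number of passes over the edges, so storing a matching is not an issue there.

\subsection{Preliminaries}
\paragraph{Graph theoretic terminology.}
Let $M$ be a matching. We call its edges \emph{pairs}, write $V(M)$ for the set of matched vertices, and write $\mu(v)$ for the mate of $v\in V(M)$. The other vertices are \emph{exposed}. A \emph{mate query} returns $\mu(v)$ or reports that $v$ is exposed. All paths are simple. An \emph{augmenting path} joins two exposed vertices, and its edges are alternately outside and inside $M$.

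\begin{theorem}[Berge~\cite{Berge}, Tutte~\cite{Tutte}]\label{thm:tutte}
A matching is maximum if and only if it has no augmenting path. A graph $H$ has a perfect matching if and only if, for every vertex set $A$, the graph $H-A$ has at most $|A|$ components of odd size.
\end{theorem}

An \emph{instance} $(H,M,s,t)$ is a graph $H$ on at most $n$ vertices with a matching $M$ that leaves exactly two vertices $s$ and $t$ exposed. It is \emph{positive} if $H$ has a perfect matching, and \emph{negative} otherwise. By Theorem~\ref{thm:tutte}, a matching $M$ of $G$ is not maximum if and only if the instance with $H=G[V(M)\cup\{s,t\}]$ is positive for some exposed $s\ne t$. The following standard structure is used only in our proofs. The algorithms never compute it.

\begin{lemma}\label{lem:cells}
In a negative instance there are a vertex set $A$ and vertex sets called \emph{cells}, all pairwise disjoint and not containing $t$, and a distinguished vertex in each cell called its \emph{entry}, such that
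\begin{enumerate}[(C1)]
\item $s$ is an entry;
\item every neighbor of a vertex of a cell $K$ lies in $K\cup A$;
\item every vertex of a cell $K$, other than its entry, has a mate in $K$;
\item every vertex of $A$ has a mate, and this mate is an entry.
\end{enumerate}
In particular, $t$ has no neighbor in any cell.
\end{lemma}
\begin{proof}
Choose $A$ such that $H-A$ has more than $|A|$ odd components. As $H$ has an even number of vertices, there are at least $|A|+2$ of them. Each contains a vertex that is exposed or matched into $A$, and there are at most $|A|+2$ such vertices outside $A$. Hence each odd component contains exactly one such vertex, which we call its entry, and these vertices are $s$, $t$ and the mates of all vertices of $A$. The cells are the odd components that do not contain $t$. \qed
\end{proof}

\paragraph{Determinants.}
The next lemma is Chistov's algorithm~\cite{Chistov} with its space counted.

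\begin{lemma}\label{lem:det}
Given access to the entries of an $r\times r$ matrix $C$ over $\F_2$, where $r\le n$, a lean procedure computes $\det C$.
\end{lemma}
\begin{proof}
Let $C_j$ be the leading $j\times j$ submatrix, let $p_j(x)=\det(I-xC_j)$, and let $p_0=1$. By Cramer's rule, $p_{j-1}/p_j=\sum_{i\ge0}(C_j^i)_{jj}\,x^i$. We get this series modulo $x^{r+1}$ by repeatedly multiplying a unit vector by $C_j$. The product of these series over $j=1,\dots,r$ is $1/p_r$. We accumulate it, invert it modulo $x^{r+1}$, and read off $\det C$ as the coefficient of $x^r$ in $p_r$. At any time we hold a constant number of strings of $r+1$ bits. \qed
\end{proof}

\section{Storing a matching using $O(n)$ bits}\label{sec:code}

No code of $O(n)$ bits can distinguish all matchings of a dense graph. However, an augmenting path algorithm loses nothing if its matching is exchanged for another one on the same vertices. We show that this freedom is enough.

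\begin{theorem}\label{thm:code}
There is a lean procedure that, given $G$ and mate queries to a matching $M$, computes a string $c$ of $O(n)$ bits. There is a second lean procedure that, given only $G$ and $c$, answers mate queries for a matching $M_c$ of $G$ with $V(M_c)=V(M)$.
\end{theorem}

Let $r=|M|$, and assume $r\ge1$. Let $L=\{u_0,\dots,u_{r-1}\}$ consist of the smaller vertex of each pair and $R=\{w_0,\dots,w_{r-1}\}$ of the larger, each set numbered in increasing order. The code begins with the two bit vectors of $L$ and $R$. All matrices in this section are over $\F_2$ unless we say otherwise.

Let $N_i$ be the diagonal $r\times r$ matrix whose $j$-th diagonal entry is $1$ exactly when $u_iw_j\in E$. A \emph{certificate} is a sequence $z_0,\dots,z_{r-1}\in\F_2^r$ such that $N_0z_0,\dots,N_{r-1}z_{r-1}$ are linearly independent. The matching $M$ gives a certificate in which $z_i$ is the unit vector indexed by the mate of $u_i$. Conversely, every certificate gives a matching.

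\begin{lemma}\label{lem:decode}
Given access to a certificate, a lean procedure answers mate queries for a fixed matching of $G$ with vertex set $L\cup R$.
\end{lemma}
\begin{proof}
The matrix $C$ with columns $N_iz_i$ is nonsingular, and $C_{ji}=1$ implies $u_iw_j\in E$. For $i=0,1,\dots,r-1$, find the first remaining row $j$ such that $C_{ji}=1$ and the remaining matrix stays nonsingular when row $j$ and column $i$ are deleted. Such a row exists by Laplace expansion along column $i$. Match $u_i$ with $w_j$, and delete that row and column. We keep the deleted rows in a bit vector and perform the tests by Lemma~\ref{lem:det}. To answer a query, we rerun this process until the queried vertex is matched. \qed
\end{proof}

It remains to find a certificate with a short description.

\subsection{Shortening a list}
We regard the columns of a matrix as a list of vectors. For positive integers $b,d,q$ and a polynomial $g\in\F_2[x]$ of degree between $1$ and $d$, define a $q\times bd$ matrix $W(g)$ as follows. Its rows are indexed by $0\le a<q$, and its columns by $(k,e)$ with $1\le k\le b$ and $0\le e<d$. The entry in row $a$ and column $(k,e)$ is the coefficient of $x^e$ in $x^{ak}\bmod g$. Multiplication by $W(g)$ on the right turns a list of $q$ vectors into a list of $bd$ vectors. The following is the rank extractor of~\cite{GR} in the form we need.

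\begin{lemma}\label{lem:rank}
Suppose $2^d>b^3q$. For any collection of at most $b$ matrices $\Phi_i$, each with $q$ columns and at most $b$ rows, there is a $g$ such that $\Phi_iW(g)$ has the same column space as $\Phi_i$ for every $i$.
\end{lemma}
\begin{proof}
Identify a row vector $(f_a)$ with the polynomial $f(x)=\sum_af_ax^a$. Fix $i$, and choose a basis $f_1,\dots,f_\rho$ of the row space of $\Phi_i$ with degrees $\delta_1<\dots<\delta_\rho$. Let
\[ \Delta_i(x)=\det\big(f_j(x^k)\big)_{1\le j,k\le\rho}, \]
with $\Delta_i=1$ if $\rho=0$. The term of a permutation $\pi$ has degree $\sum_j\delta_j\pi(j)$. By the rearrangement inequality, this is largest for the identity and for no other permutation. Thus $\Delta_i$ is nonzero, and its degree is at most $b^2q$.

The product of all the $\Delta_i$ is nonzero and has degree less than $2^d$. The polynomial $x^{2^d}-x$ is a product of distinct irreducible polynomials of degree at most $d$. So one of these, say $g$, divides no $\Delta_i$.

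Suppose that $f=\sum_j\lambda_jf_j$ satisfies $fW(g)=0$. The entries of $fW(g)$ are the coefficients of the polynomials $f(x^k)\bmod g$. Hence $(\lambda_j)$ is in the left kernel of $(f_j(x^k))_{j,k\le\rho}$ over the field $\F_2[x]/(g)$. That matrix is nonsingular, so $f=0$. Therefore $\Phi_iW(g)$ has rank $\rho$. Its column space is contained in that of $\Phi_i$, so the two are equal. \qed
\end{proof}

\subsection{The code and its construction}
For $h\ge0$ put $d_h=5(h+1)$ and $q_h=2^hd_h$. Since $2^{h+4}>5(h+2)$, we have
\begin{equation}\label{eq:par}
2^{d_h}>(2^h)^3q_{h+1}.
\end{equation}
Also $2q_h\le q_{h+1}\le4q_h$. Let $\tau$ be the least positive integer with $q_\tau\ge r$. Then $q_\tau=O(r)$, $\sum_{h\le\tau}q_h=O(r)$ and $2^\tau=O(r)$.

We arrange the indices $0,\dots,r-1$ in a tree of \emph{batches}. The root has height $\tau$ and contains all the indices. For $h<\tau$, the batches of height $h$ are the nonempty sets $[j2^h,(j+1)2^h)\cap[0,r)$. The parent of a batch is the batch of the next height that contains it. The leaves are single indices.

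Each batch $I$ of height $h$ has a list $Z_I$, which is an $r\times q_h$ matrix. The list of the root is the identity matrix padded with zero columns. Any other batch $I$, with parent $J$, has a polynomial $g_I$, and
\[ Z_I=Z_J\,W(g_I),\qquad\text{where } b=2^h,\ d=d_h,\ q=q_{h+1}. \]
The lists are never stored. To obtain a column of $Z_I$, we start from a unit vector and multiply by the matrices $W(\cdot)$ on the way from $I$ to the root. All the intermediate vectors have $O(r)$ bits, so this is a lean procedure.

The code $c$ consists of $L$, $R$, all the polynomials $g_I$, and for every $i$ a pointer to one of the $q_0=5$ columns of the list of the leaf $\{i\}$. This column is $z_i$. The length of the code is at most
\[ 2n+3r+\sum_{h<\tau}(5h+6)\Big\lceil\frac r{2^h}\Big\rceil\ \le\ 2n+25r+O(\lg^2n)\ =\ O(n). \]
The width of a field depends only on the height of its batch, so its position can be calculated.

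\begin{proof}[of Theorem~\ref{thm:code}]
If the vectors described by $c$ form a certificate, then Lemma~\ref{lem:decode} gives the second procedure. We show how to construct such a code.

We start with the certificate given by $M$ and visit the batches in preorder. We maintain a certificate throughout. When we come to a batch $I$ with parent $J$, each $z_i$ with $i\in I$ is a column of $Z_J$. We choose $g_I$ and replace these vectors by columns of $Z_I$, leaving all other vectors unchanged.

To do this, we try each polynomial $g$ of degree between $1$ and $d_h$, where $h$ is the height of $I$. There are $r^{O(1)}$ candidates. For a given $g$ we go through the indices $i\in I$ in order. For each, we look for a column of $Z_JW(g)$ that can replace $z_i$ so that the sequence remains a certificate, testing this by Lemma~\ref{lem:det}. If every index succeeds, we set $g_I=g$. Otherwise we undo the replacements and try the next $g$.

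We claim that some $g$ succeeds. The vectors $N_jz_j$ with $j\notin I$ span a space of dimension $r-|I|$. Let $Y$ be an $|I|\times r$ matrix with this space as its kernel. A choice of $(z_i)_{i\in I}$ completes a certificate if and only if the vectors $YN_iz_i$, $i\in I$, are independent. Put $\Phi_i=YN_iZ_J$ for $i\in I$. By~\eqref{eq:par}, Lemma~\ref{lem:rank} gives a polynomial $g$ for these matrices. Consider the moment when $i$ is processed with this $g$. The current vectors $YN_jz_j$ with $j\in I\setminus\{i\}$ span a hyperplane of $\F_2^{|I|}$. The vector $YN_iz_i$ is a column of $\Phi_i$ outside this hyperplane. As $\Phi_iW(g)$ has the same column space as $\Phi_i$, it too has a column outside the hyperplane. The corresponding column of $Z_JW(g)$ is a valid replacement, and the claim follows.

Finally we bound the space. We store the part of the code found so far. For each non-root batch on the path from the root to the current batch, including the one under trial, we also store the pointers chosen into its list. At height $h$ these take at most $2^h\lceil\lg q_h\rceil\le q_h$ bits, so they take $O(r)$ bits in all. If the leaf $\{i\}$ has been completed, the current $z_i$ is given by the code. Otherwise it is given by the lowest pointer stored for $i$ or, if there is none, by a mate query to $M$. So the current certificate is available through a lean procedure. We make polynomially many determinant tests, and hence the whole construction is lean. \qed
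\end{proof}

\section{Maximum matching and its applications using $O(n)$ bits}\label{sec:matching}

\subsection{Maximum matching}
Edmonds' search grows a tree of blossoms and records which vertices can be reached from $s$ by an alternating path of even length. We keep only a set $D$ of such vertices. Whenever we learn of a new one, we explore $D$ again from the start. The order of this exploration supplies the information that the tree would have held.

\begin{lemma}\label{lem:search}
Given an instance $(H,M,s,t)$ through adjacency and mate queries, a lean procedure decides whether it is positive.
\end{lemma}
\begin{proof}
We keep two sets $S\subseteq D$ as bit vectors. Initially $D=\{s\}$. A \emph{round} sets $S=\{s\}$ and then repeatedly executes the first rule below that applies.
\begin{enumerate}[(a)]
\item Some $y\in D\setminus S$ has a neighbor in $S$. If $\mu(y)\notin D$, add $\mu(y)$ to $D$ and begin a new round. Otherwise add $y$ to $S$.
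\item The vertex $t$ has a neighbor in $S$. Answer ``positive''.
\item Some matched vertex $a\notin D$ has a neighbor in $S$, and $\mu(a)\notin S$. If $\mu(a)\notin D$, add $\mu(a)$ to $D$ and begin a new round. Otherwise add $\mu(a)$ to $S$.
\item Answer ``negative''.
\end{enumerate}
Every vertex of $D\setminus\{s\}$ is matched, so rule (a) is well defined. There are at most $n$ rounds of at most $n$ steps each, and the procedure is lean.

Suppose the instance is negative, and fix cells as in Lemma~\ref{lem:cells}. We claim that every vertex of $D$ lies in a cell, and that every cell meeting $S$ has its entry in $S$. By (C1), the first statement holds initially and the second holds at the start of each round.
\begin{itemize}
\item In rule (a), the vertex $y$ lies in the same cell $K$ as its neighbor in $S$, by (C2). The entry of $K$ is in $S$, so it is not $y$, and $\mu(y)\in K$ by (C3).
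\item In rule (c), let $K$ be the cell of a neighbor of $a$ in $S$. If $a\in A$, then $\mu(a)$ is an entry by (C4). Otherwise $a\in K$. The entry of $K$ is in $S\subseteq D$, so it is not $a$, and $\mu(a)\in K$.
\end{itemize}
Thus both rules preserve the claim. As $t$ has no neighbor in a cell, rule (b) never applies, and the answer is ``negative''.

Conversely, suppose the answer is ``negative'', and consider the last round. Rule (a) has priority, so $S$ is a union of components of $H[D]$ whenever another rule is executed. Hence each component $K$ of the final graph $H[S]$ has exactly one vertex $b_K$ that was not added by rule (a). This vertex is $s$, or was added by rule (c) and has its mate outside $D$. Every other vertex of $K$ has its mate in $D$, and therefore in $K\setminus\{b_K\}$. So $|K|$ is odd.

Let $A'$ be the set of vertices outside $S$ that have a neighbor in $S$. Since none of (a), (b) and (c) applies, each $a\in A'$ is outside $D$ and has its mate in $S$. This mate must be one of the vertices $b_K\ne s$. Thus $H[S]$ has at least $|A'|+1$ components. They are odd components of $H-A'$, so the instance is negative by Theorem~\ref{thm:tutte}. \qed
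\end{proof}

\begin{lemma}\label{lem:augment}
Given a positive instance $(H,M,s,t)$ through adjacency and mate queries, a lean procedure answers mate queries for a fixed perfect matching of $H$.
\end{lemma}
\begin{proof}
Write $M[U]$ for the set of pairs inside $U$. We keep a vertex set $U$ and a vertex $x$ such that $(H[U],M[U],x,t)$ is a positive instance, starting with $U=V(H)$ and $x=s$. If $x$ is adjacent to $t$, we select $xt$ and the pairs of $M[U]$, and stop.

Otherwise we use Lemma~\ref{lem:search} to find the first neighbor $a\in U$ of $x$ such that, for $U'=U\setminus\{x,a\}$, the instance $(H[U'],M[U'],\mu(a),t)$ is positive. There is one, because the partner of $x$ in any perfect matching of $H[U]$ qualifies. We select $xa$ and continue with $U'$ and $\mu(a)$.

The selected edges form a perfect matching of $H$. We do not store them, and rerun the process for each query. \qed
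\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
A maximum matching of an arbitrary graph on $n$ vertices can be output deterministically in polynomial time using $O(n)$ bits.
\end{theorem}
\begin{proof}
We keep a code $c$ as in Theorem~\ref{thm:code}, starting with the empty matching, for which $L=R=\emptyset$. For every two vertices $s,t$ exposed by $M_c$, we apply Lemma~\ref{lem:search} to $G[V(M_c)\cup\{s,t\}]$. If all these instances are negative, then $M_c$ is maximum, and we output it by making $n$ mate queries.

Otherwise Lemma~\ref{lem:augment} answers mate queries for a matching $M'$ with $|M'|=|M_c|+1$. We apply Theorem~\ref{thm:code} to $M'$ and write the new code $c'$ next to $c$. Since $M_{c'}$ is decoded from $G$ and $c'$ alone, we can then discard $c$ and repeat.

There are at most $n/2$ augmentations, and at most two codes are stored at any time. The nesting depth of lean procedures is a constant that does not depend on the number of augmentations. \qed
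\end{proof}

\subsection{Applications of maximum matching}\label{sec:apps}
The \emph{Gallai--Edmonds decomposition} partitions $V$ into the vertices missed by some maximum matching, the other neighbors of those vertices, and the rest.

\begin{theorem}\label{thm:apps}
Each of the following can be output deterministically in polynomial time using $O(n)$ bits:
\begin{enumerate}[(i)]
\item the Gallai--Edmonds decomposition of $G$;
\item a matching that covers vertices of maximum total weight, for nonnegative integer vertex weights of $O(\lg n)$ bits;
\item a largest family of vertex-disjoint paths from $X$ to $Y$, for disjoint vertex sets $X,Y$ in a directed or undirected graph.
\end{enumerate}
\end{theorem}
\begin{proof}
The reductions are standard, and we only check that they fit in the space. For (i), compare the maximum matching sizes of $G$ and $G-v$ for each $v$.

For (ii), the vertex sets that can be covered by a matching are the independent sets of a matroid~\cite{EF}. We run the greedy algorithm and keep its set $B$ as a bit vector. To test whether $B$ can be covered, add a new vertex if $n$ is odd, make all vertices outside $B$ pairwise adjacent, and ask for a perfect matching. At the end we output a perfect matching of $G[B]$.

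For (iii), treat an undirected edge as two arcs, and let $I=V\setminus(X\cup Y)$. Form a bipartite graph with vertices $v^+$ for $v\notin Y$ and $v^-$ for $v\notin X$. It has an edge $u^+v^-$ for each arc $(u,v)$ with $u\notin Y$ and $v\notin X$, and an edge $v^+v^-$ for each $v\in I$. A family of $k$ disjoint paths, shortened so that their inner vertices are in $I$, gives a matching of size $|I|+k$. Conversely, a matching describes disjoint paths, cycles and loops. Such a piece has more edges than vertices of $I$ only if it is a path from $X$ to $Y$, and then it has one more. So a maximum matching contains a largest family, which we output by following mates from the vertices of $X$. \qed
\end{proof}

\section{Verifying a maximum matching using $n/2^{\Omega(\sqrt{\lg n})}$ bits}\label{sec:test}

We now suppose that $M$ is part of the read-only input, and show that the search can be carried out in sublinear space.

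\begin{theorem}\label{thm:test}
Given an arbitrary graph $G$ and a matching $M$, a randomized algorithm decides whether $M$ is maximum in polynomial time using $O(n\lg^2n/2^{\sqrt{\lg n}})$ bits, with error probability at most $1/n$.
\end{theorem}

Directed reachability is a special case. Indeed, in the proof of Theorem~\ref{thm:apps}(iii), the matching formed by the edges $v^+v^-$ is maximum if and only if there is no path from $X$ to $Y$. A bound of $n/2^{\omega(\sqrt{\lg n})}$ in Theorem~\ref{thm:test} would therefore give a randomized algorithm that beats~\cite{BBRS}.

We assume that $n$ is sufficiently large and put $\ell=2^{\lceil\sqrt{\lg n}\rceil}$. As before, it suffices to decide fewer than $n^2$ instances $(H,M,s,t)$.

\subsection{Finding short alternating paths}
A \emph{link} of length $j\ge0$ from $x$ to $y$ is a path
\[ x=b_0,\ a_1,\ b_1,\ \dots,\ a_j,\ b_j,\ a_{j+1}=y \]
in which the edges $a_ib_i$ are in $M$ and the other edges are not. We call $a_1b_1,\dots,a_jb_j$ its \emph{inner pairs}. The link \emph{avoids} a set $F$ of pairs if none of its inner pairs is in $F$. The reverse of a link is a link, with the roles of the $a$'s and the $b$'s exchanged.

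\begin{lemma}\label{lem:link}
Let $\gamma$ be any constant. Given $x\ne y$, $j\le\ell$ and a list $F$ of pairs, we can decide whether some link from $x$ to $y$ of length at most $j$ avoids $F$. This takes polynomial time and $O((n/\ell)\lg^2n)$ bits besides $F$, and has error probability at most $n^{-\gamma}$.
\end{lemma}
\begin{proof}
Let $U$ be the union of the pairs that are not in $F$ and contain neither $x$ nor $y$. We work in characteristic $2$. Let $X$ be the symmetric matrix with a variable $\xi_e$ at the two positions of each edge $e\notin M$, and zeros elsewhere. Let $P$ be the permutation matrix of $\mu$ on $U$. For a further variable $\lambda$, let $T$ be the matrix $P+\lambda X$ on $U\cup\{x,y\}$, where $P$ is padded with zeros. Let $T_U$ be its submatrix on $U$.

Both matrices are symmetric with zero diagonal. So their determinants are $\pi^2$ and $\pi_U^2$, where each of the Pfaffians $\pi,\pi_U$ is the sum, over all perfect matchings of the index set, of the product of the corresponding entries. The constant term of $\pi_U$ in $\lambda$ is $1$, and $T_U^{-1}=\sum_{i\ge0}\lambda^iP(X_{UU}P)^i$. The Schur complement of $T_U$ in $T$ is again symmetric with zero diagonal. Its off-diagonal entry is
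\[ \sigma=\sum_{i\ge0}\lambda^{i+1}c_i,\qquad c_0=X_{xy},\quad c_i=X_{xU}P(X_{UU}P)^{i-1}X_{Uy}\quad(i\ge1). \]
Hence $\pi^2=\pi_U^2\sigma^2$ and $\pi=\pi_U\sigma$. It follows that $\pi$ and $\sigma$ have the same lowest order term in $\lambda$.

The symmetric difference of $M[U]$ and a perfect matching that contributes to $\pi$ contains a link from $x$ to $y$ avoiding $F$. Conversely, switching $M[U]$ along such a link of length $i$ gives a perfect matching with exactly $i+1$ edges outside $M$. So if there is no such link, all the $c_i$ are zero. If the shortest one has length $i$, then $c_0=\dots=c_{i-1}=0$, and $c_i$ is the sum, over the shortest links, of the product of their $i+1$ distinct variables.

We therefore test $c_0,\dots,c_j$ for being zero. Number the edges by distinct integers $e\le n^2$. In $c_i$ substitute $\xi_e=\sum_{h=0}^i\alpha_h\beta_h^{\,e}$. If $c_i$ is the first nonzero coefficient, then after the substitution the coefficient of $\alpha_0\cdots\alpha_i$ is a nonempty sum of distinct monomials $\beta_0^{e_0}\cdots\beta_i^{e_i}$. There is one for each ordering of the non-matching edges of each shortest link. So the result is a nonzero polynomial of degree $n^{O(1)}$. By the Schwartz--Zippel lemma~\cite{Schwartz,Zippel}, a nonzero polynomial of degree $\delta$ vanishes at a uniformly random point over a finite field $\F$ with probability at most $\delta/|\F|$. It is thus enough to choose the $\alpha_h$ and $\beta_h$ at random from a field of characteristic $2$ and polynomial size. We construct this field by exhaustive search. The random values take $O(\ell\lg n)$ bits.

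It remains to evaluate $c_i$. Let $B_{uv}=X_{u,\mu(v)}$ for $v\in U$, and let $B_{uv}=0$ otherwise. Then $c_i=(B^iX)_{xy}$ is an entry of a product of at most $\ell+1$ matrices whose entries we can compute. Following~\cite{BBRS}, split the vertices into $\ell$ classes of size at most $\lceil n/\ell\rceil$. Consider the task of multiplying a row vector supported on one class by a range of consecutive factors, and returning the part of the result on one specified class. For a single factor we do this directly. Otherwise, for each of the $\ell$ intermediate classes, we recurse on the first half of the range and then on the second half, and we add up the results. The depth is $k=\lceil\lg(\ell+1)\rceil$, and each level holds $O(n/\ell)$ field elements. The number of calls is $O((2\ell)^k)=n^{O(1)}$. \qed
\end{proof}

If some link from $x$ to $y$ of length at most $\ell$ avoids $F$, we call the lexicographically first among the shortest ones \emph{canonical}. It can be found pair by pair with Lemma~\ref{lem:link}, by adding to $F$ the pairs that meet the part already chosen. Holding it takes $O(\ell\lg n)$ bits. Until the end of the section we assume that all calls to Lemma~\ref{lem:link} are answered correctly.

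\subsection{Searching with partly forgotten blossoms}
Choose $\lceil(2n\ln n)/\ell\rceil$ vertices of $G$ independently and uniformly at random. The pairs that contain a chosen vertex are the \emph{hubs}. We store them in a list, and denote their number by $\eta$. We will grow a tree as in Edmonds' algorithm, but when a blossom is shrunk we remember only its base and its hubs.

Formally, we maintain a rooted tree whose nodes are disjoint vertex sets called \emph{groups}. Each group $\Gamma$ consists of a \emph{base} $b(\Gamma)$ and of both vertices of zero or more hubs. The base of the root is $s$. The base of any other group is matched, and its mate is in no group. We call this pair the \emph{base pair} of the group. A group is \emph{heavy} if it is the root or meets a hub. A pair is \emph{used} if it meets a group. Groups are ordered by their time of creation, and a parent is always older than its children. Initially the only group is $\{s\}$. There are two operations.
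\begin{itemize}
\item To \emph{attach} unused pairs $a_1b_1,\dots,a_kb_k$ below a group, create the groups $\{b_1\},\dots,\{b_k\}$ in this order, as a path descending from that group. Exactly the last of these pairs will be a hub.
\item To \emph{absorb} a heavy group $\Gamma$ other than the root, delete it, and give its parent all its children and both vertices of every hub that meets $\Gamma$. The base pair of $\Gamma$ becomes unused if it is not a hub.
\end{itemize}

A \emph{move} consists of a vertex $x$ in a heavy group $\Gamma$ and a vertex $y$, subject to two conditions.
\begin{itemize}
\item The vertex $y$ is $t$, or is in an unused hub, or is in a heavy group $\Gamma'\ne\Gamma$.
\item Some link from $x$ to $y$ of length at most $\ell$ avoids all hubs and the base pairs of $\Gamma$ and $\Gamma'$, where these exist.
\end{itemize}
If there is no move, we answer ``negative''. Otherwise we take any move and its canonical link $Q=(b_0,a_1,b_1,\dots,b_j,a_{j+1})$. A used inner pair of $Q$ is not a hub, so it is the base pair of a group other than $\Gamma$ and $\Gamma'$. Hence \emph{every group contains at most one vertex of $Q$}. Let $Z$ be the oldest group that contains one, and let $z$ be that vertex. We execute the first case that applies, and then look for the next move.
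\begin{enumerate}
\item If $z\in\{a_1,\dots,a_{j+1}\}$, absorb $\Gamma$.
\item If $y$ is in a group $\Gamma'$, absorb $\Gamma'$.
\item If $y=t$, answer ``positive''.
\item Otherwise $y$ is in an unused hub. Put $b_{j+1}=\mu(y)$. Let $a_ib_i$ be the last used inner pair of $Q$, and let $\Lambda$ be the group that it meets. If there is no such pair, put $i=0$ and $\Lambda=\Gamma$. Attach $a_{i+1}b_{i+1},\dots,a_{j+1}b_{j+1}$ below $\Lambda$.
\end{enumerate}
In Cases 1 and 2 the absorbed group is younger than $Z$, so it is not the root.

\begin{lemma}\label{lem:cost}
The algorithm takes polynomial time and $O((n/\ell)\lg^2n)$ bits.
\end{lemma}
\begin{proof}
A used hub stays used, so there are at most $\eta$ attachments. Each creates at most $\ell+1$ groups, and each absorption deletes one. This bounds the number of moves.

For every attachment we record $x$, $y$ and $b(\Gamma)$. The hubs never change, so these determine the canonical link, and we can recompute it at any later time. We name a non-root group by the number of its attachment and its position on that link. The name gives both its base and its age.

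The surviving groups of an attachment form maximal \emph{runs} of consecutive positions. For each run we store its two ends and the name of the parent of its first group. Any other group of the run still has its predecessor as its parent. For each used hub we store the name of the one group that it meets.

The last group of a run is heavy. Either it was the last group of its attachment, or its successor has been absorbed into it and has brought a hub along. As a hub meets at most one group, there are at most $\eta$ runs. Hence the tree takes $O((\eta+1)\lg n)$ bits. We can find the group of a vertex, and perform either operation, in polynomial time by scanning these records and recomputing one link at a time. \qed
\end{proof}

A forgotten vertex may later reappear elsewhere in the tree, so the tree need not describe actual alternating paths. We prove correctness by comparing it with the cells of Lemma~\ref{lem:cells}.

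\begin{lemma}\label{lem:walk}
In a negative instance, let $b_0,a_1,b_1,\dots,a_k,b_k$ be a path with all $a_ib_i\in M$. Suppose that $b_0$ lies in a cell $K$ whose entry is not among $a_1,\dots,a_k$. Then each $b_i$ with $i\ge1$ is an entry or lies in the same cell as $b_{i-1}$. Consequently, $b_i$ lies in $K$ or in a cell whose entry is among $b_1,\dots,b_i$.
\end{lemma}
\begin{proof}
We use induction on $i$. Let $K'$ be the cell of $b_{i-1}$. If $a_i\in A$, then $b_i$ is an entry. Otherwise $a_i\in K'$. If $K'=K$, then $a_i$ is not its entry by assumption. If $K'\ne K$, then $a_i$ is not its entry because that entry occurs earlier on the path. So $b_i\in K'$ by (C3). \qed
\end{proof}

\begin{lemma}\label{lem:sound}
On a negative instance the algorithm answers ``negative''.
\end{lemma}
\begin{proof}
We maintain the following invariant, which holds initially by (C1).
\begin{quote}
Every group lies in a cell. For every non-root group, either its base is an entry or it lies in the same cell as its parent.
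\end{quote}
By walking towards the root, we see that the invariant implies:
\begin{quote}
$(*)$ The entry of the cell of a group is the base of that group or of an older group.
\end{quote}

\emph{Case 1.} Let $z=a_h$. We claim that $b(\Gamma)$ is not an entry. Suppose it is. Since $Q$ avoids the base pair of $\Gamma$, Lemma~\ref{lem:walk} applies to $b_0,\dots,b_{h-1}$. So $b_{h-1}$ lies in a cell whose entry is $b(\Gamma)$ or one of $b_1,\dots,b_{h-1}$. By (C2) this is the cell of $z$. By $(*)$, its entry is the base of $Z$ or of an older group. It is not $b(\Gamma)$, because $\Gamma$ is younger than $Z$. It is not one of $b_1,\dots,b_{h-1}$ either, because $Z$ meets $Q$ only in $a_h$ and older groups do not meet $Q$. This contradiction proves the claim.

By the invariant, $\Gamma$ lies in the cell of its parent, and by (C3) so does the mate of $b(\Gamma)$. Hence absorbing $\Gamma$ preserves the invariant, both for the parent and for the children of $\Gamma$.

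\emph{Case 2.} Here $z\in\{b_0,\dots,b_j\}$. The argument of Case 1 applies to the reverse of $Q$, with $\Gamma'$ in place of $\Gamma$.

\emph{Cases 3 and 4.} Here $z=b_h$ for some $0\le h\le j$. By $(*)$ and the choice of $Z$, the entry of the cell of $z$ is none of the $a$'s. By Lemma~\ref{lem:walk}, the vertices $b_h,\dots,b_j$ all lie in cells. As $y$ is adjacent to $b_j$, we have $y\ne t$, and Case 3 does not occur.

In Case 4 we have $i\ge h$, so $b_i$ lies in a cell. The group $\Lambda$ contains $b_i$ or its neighbor $a_i$, so this is the cell of $\Lambda$. By $(*)$ its entry belongs to a group, whereas $a_{i+1},\dots,a_{j+1}$ are in unused pairs. Lemma~\ref{lem:walk}, applied to the path $b_i,a_{i+1},\dots,a_{j+1},b_{j+1}$, now gives the invariant for the new groups.

Thus the algorithm never answers ``positive'', and it terminates by Lemma~\ref{lem:cost}. \qed
\end{proof}

\begin{lemma}\label{lem:complete}
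On a positive instance the algorithm answers ``positive'' with probability at least $1-n^{-3}$ over the choice of the hubs.
\end{lemma}
\begin{proof}
Fix an augmenting path $s=b_0,a_1,b_1,\dots,a_p,b_p,a_{p+1}=t$. A given set of $\ell$ consecutive pairs on it contains no hub with probability at most $(1-2\ell/n)^{(2n\ln n)/\ell}\le n^{-4}$. So with probability at least $1-n^{-3}$ every such set contains a hub. Assume this, and suppose that at some point there is no move.

Call an index $i\le p$ \emph{special} if $i=0$, or if $a_ib_i$ is a hub or the base pair of a heavy group. We show by induction that, for each special $i$, the vertex $b_i$ is in a heavy group whose base is among $b_0,\dots,b_i$. This holds for $i=0$.

Suppose it holds for $i$, with $b_i\in\Gamma$, and let $k$ be the next special index. The subpath from $b_i$ to $a_k$ is a link of length less than $\ell$ that avoids all hubs and all base pairs of heavy groups. Since $(b_i,a_k)$ is not a move, $a_k$ is neither in an unused hub nor in a heavy group other than $\Gamma$. This leaves two possibilities. The first is that $b_k$ is the base of a heavy group, and then the statement holds for $k$. The second is that $a_k\in\Gamma$. Then $a_k\ne b(\Gamma)$, as the base occurs earlier on the path, and so $b_k\in\Gamma$. This completes the induction.

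For the last special index $i$, the rest of the path shows that $(b_i,t)$ is a move, which is a contradiction. So the algorithm never answers ``negative''. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:test}]
Run the algorithm for every two exposed vertices, reusing the space, and report that $M$ is maximum if all the answers are ``negative''. As long as the calls to Lemma~\ref{lem:link} are answered correctly, their number is bounded by a polynomial that does not depend on $\gamma$. We use fresh random bits for each call, and choose $\gamma$ so that all calls are correct with probability at least $1-1/(2n)$. If an execution exceeds the bounds of Lemma~\ref{lem:cost} or finds its records inconsistent, we stop it with an arbitrary answer.

When all calls are correct, Lemma~\ref{lem:sound} shows that a maximum matching is accepted. Lemma~\ref{lem:complete}, applied to one positive instance, shows that any other matching is rejected unless an event of probability at most $n^{-3}$ occurs. The total error probability is at most $1/n$. \qed
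\end{proof}

\section{Conclusions}
We have shown that a maximum matching of a general graph can be found deterministically in polynomial time with a constant number of bits per vertex. Pointers like those of Banerjee et al.\ remain useful in dense graphs once they point into lists that the algorithm designs for itself. It would be interesting to find other objects that can be stored in this way.

Our sublinear bound is for verification only. We leave open whether a maximum matching of a general graph can be \emph{found} in polynomial time with $o(n)$ bits, and whether Theorem~\ref{thm:test} can be derandomized. The bound $n^{1-\Omega(1)}$ discussed in~\cite{AM} would require a breakthrough for directed reachability. Our code preserves the vertex set of a matching but not its total edge weight, so the edge-weighted problem with $O(n)$ bits also remains open, as does the question of a practical running time.

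\end{document}
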